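\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,hyperref}
\biboptions{comma,sort&compress}

\begin{document}
\begin{frontmatter}

\title{Bound and stable circular orbits around Myers-Perry black holes\\ with arbitrary rotations in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which Myers-Perry black holes in $D\geq5$ have bound orbits outside the horizon, allowing arbitrary rotation parameters and arbitrary timelike or null geodesics. In odd dimensions there are none. In even dimensions there are none if two or more rotation parameters vanish. In all remaining cases they exist if and only if the mass parameter lies below a critical value, which we find explicitly, and there are then stable circular orbits in the plane of the smallest rotation. The critical mass always exceeds the extremal one, so every even dimensional black hole close enough to extremality has stable circular orbits. Photons too can be bound in every even $D\geq6$. These results prove a conjecture of Igata and extend the five dimensional no-bound theorem to all odd dimensions. They also show that, in even dimensions, Einstein and pure Lovelock rotating black holes differ in the radial extent of their stable orbits rather than in their existence.
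\end{abstract}

\begin{keyword}
Bound orbits\sep Circular orbits\sep Myers-Perry black holes
\end{keyword}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

An accretion disk needs a potential well in which matter can orbit. Around a static black hole in Einstein gravity such a well exists in four dimensions and is absent in all higher ones \cite{Tangherlini,DGJ}. Can rotation restore it, and if so, for which black holes?

Dadhich and Shaymatov \cite{DS} examined equatorial motion around the singly rotating Myers-Perry (MP) black hole in $D=5,6$ and found no well. They did find one for a pure Gauss-Bonnet/Lovelock rotating metric in $2N+2\leq D\leq4N$, where $N$ is the Lovelock order. They concluded that higher dimensional MP black holes have no bound orbits, and proposed this as a way to tell the two theories apart. The equatorial statement agrees with Ref.~\cite{FS} for $D=5$ and with Ref.~\cite{Cardoso} for a single rotation in any $D\geq5$.

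Much less is known about general orbits. In $D=5$, following the analysis of Ref.~\cite{Diemer}, Novo \cite{Novo} proved that there are no bound orbits for any rotations, and Peters \cite{Peters} proved that photon trapping is normally hyperbolic in the whole subextremal range. In $D=6$, however, Igata \cite{Igata} had found stable orbits away from the equatorial plane of an ultraspinning black hole with a single rotation. He computed the threshold $a/\mu^{1/3}=1.628\ldots$ for orbits on the rotation axis, and inferred from plots that it is the threshold in general. He also conjectured that massive and massless particles can be stably bound in the higher even dimensions. To our knowledge no criterion covering all geodesics has been proved for the rotating family in any $D\geq6$.

Here we obtain such a criterion for every $D\geq5$. Let $\mu$ be the mass parameter, and order the rotation parameters as $0\leq a_1\leq\dots\leq a_n$, where $n=[(D-1)/2]$. We call a timelike or null geodesic outside the horizon \emph{spherical} if its radius $r$ is constant. We call it \emph{bound} if $r$ is not constant but stays, for all values of the affine parameter, in a compact interval outside the horizon. We shall prove the following.
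\begin{itemize}
\item[(A)] \emph{If $D$ is odd, or if $D$ is even and $a_2=0$, there is no bound orbit and no stable spherical orbit. If the black hole is also non-extremal, every spherical orbit is unstable.}
\item[(B)] \emph{If $D$ is even and $a_2>0$, bound orbits exist if and only if $\mu<\mu_c$, with $\mu_c$ given by Eq.~(\ref{muc}). For $\mu<\mu_c$ the plane of $a_1$ contains timelike circular orbits that are stable both radially and transversally. For $\mu>\mu_c$ every spherical orbit is unstable. The value $\mu_c$ is strictly larger than the extremal mass.}
\item[(C)] \emph{In every even $D\geq6$, a non-empty open set of MP black holes has bound photon orbits.}
\end{itemize}

Secs.~\ref{sec:metric} and \ref{sec:dyn} set up the metric and an effective potential valid for all geodesics. Sec.~\ref{sec:nec} derives the inequality on which the non-existence proofs rest. Odd and even dimensions are treated in Secs.~\ref{sec:odd} and \ref{sec:even}, and the stable orbits are constructed in Sec.~\ref{sec:circ}. Sec.~\ref{sec:six} gives closed formulas for $D=6$, Sec.~\ref{sec:PL} makes the comparison with pure Lovelock gravity, and Sec.~\ref{sec:end} concludes.

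\section{Rotating black hole in $D$ dimensions}\label{sec:metric}

Write $D=2n+1+\epsilon$, with $\epsilon=0$ or $1$ and $n\geq2$. We put $x=r^2$, and a prime denotes $d/dx$. The MP metric \cite{MP} is
\begin{equation}\label{metric}
ds^2=-dt^2+H\Big(dt-\sum_i a_i\mu_i^2d\phi_i\Big)^2+\frac{dr^2}{G}
+\sum_i(x+a_i^2)(d\mu_i^2+\mu_i^2d\phi_i^2)+\epsilon x\,dz^2 ,
\end{equation}
where $\sum_i\mu_i^2+\epsilon z^2=1$ and
\begin{equation}
\Pi=\prod_i(x+a_i^2),\quad F=1-\sum_i\frac{a_i^2\mu_i^2}{x+a_i^2},\quad
h=\frac{\mu x^{1-\epsilon/2}}{\Pi},\quad H=\frac hF,\quad G=\frac{1-h}{F}.
\end{equation}
The signs of the $a_i$ have been absorbed into the $\phi_i$. The horizon is the largest positive root $x_+$ of $h=1$, and we always assume that it exists. The logarithmic derivative
\begin{equation}\label{logh}
\frac{xh'}{h}=1-\frac\epsilon2-\sum_i\frac{x}{x+a_i^2}
\end{equation}
is non-increasing, and $h<1$ for $x>x_+$. Hence $h'<0$ for $x>x_+$. Since $F>0$ and $F'\geq0$, we also have $H'<0$ there. The extremal mass is defined by $\sup_{x>0}h=\mu/\mu_{\rm ext}$, with $\mu_{\rm ext}=0$ if $h$ is unbounded. A non-extremal black hole has $\mu>\mu_{\rm ext}$, so that $h>1$ somewhere in $(0,x_+)$.

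To include equal or vanishing rotations, and points on the axes, we describe the angles by the unit vector $q\in\mathbb R^{D-1}$ with components $\mu_i\cos\phi_i$, $\mu_i\sin\phi_i$ and, for even $D$, $z$. Let $A$ be the antisymmetric matrix generating rotation at rate $a_i$ in the $i$th plane, and let $P$ project onto $q^\perp$. On $q^\perp$ define
\begin{equation}
v=Aq,\qquad B=-PA^2P,\qquad T=B-vv^{\rm T}=-(PAP)^2\geq0 .
\end{equation}
Then the last two terms of Eq.~(\ref{metric}) equal $dq\cdot(x+B)dq$, and
\begin{equation}
\sum_ia_i\mu_i^2d\phi_i=v\cdot dq,\qquad F=1-v\cdot(x+B)^{-1}v=x\,q\cdot(x-A^2)^{-1}q .
\end{equation}

The matrix $PAP$ is antisymmetric. For even $D$ the eigenvalues of $T$ therefore come in pairs, which we denote by $y_1^2\leq\dots\leq y_n^2$. For odd $D$ the same holds except that $y_1=0$ occurs unpaired. Cauchy's interlacing theorem, applied to $iA$, gives $0\leq y_k\leq a_k$. The $y_k$ are the ellipsoidal coordinates of Ref.~\cite{CLP}. From $\det(x+T)=F\det(x+B)$ and $\det(x+B)=(F/x)\det(x-A^2)$ we get $\Pi F=\prod_k(x+y_k^2)$, and so
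\begin{equation}\label{Hy}
H=\frac{\mu x^{1-\epsilon/2}}{\prod_{k=1}^n(x+y_k^2)} .
\end{equation}

\section{Particle dynamics and effective potential}\label{sec:dyn}

Consider a particle of mass $m\geq0$, with energy $E$, radial momentum $\pi_r$ and momentum $\pi\in q^\perp$ conjugate to $q$. Let $L_i$ be its conserved angular momenta and $e=E^2-m^2$. For a free variable $\xi>0$ define
\begin{equation}
W(\xi)=E-v\cdot(\xi+B)^{-1}\pi=E-\sum_i\frac{a_iL_i}{\xi+a_i^2},\qquad
Q(\xi)=F(\xi)\big[e-\pi\cdot(\xi+B)^{-1}\pi\big].
\end{equation}
On inverting the metric, the mass shell condition multiplied by $F$ becomes
\begin{equation}\label{shell}
(1-h)\pi_r^2-\frac{h}{1-h}W(x)^2-Q(x)=0 .
\end{equation}
The left side generates the geodesic flow, up to reparametrization.

The quantity $Q(\xi)$ is conserved for each $\xi$. This is the known integrability of the motion \cite{Page,FKK}, and the following argument shows that it needs no restriction on the $a_i$. Let $d_I$ be the diagonal entries of $-A^2$, and $J_{IK}=q_I\pi_K-q_K\pi_I$. Then
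\begin{equation}\label{Q}
\frac{Q(\xi)}{\xi}=e\sum_I\frac{q_I^2}{\xi+d_I}-\sum_{I<K}\frac{J_{IK}^2}{(\xi+d_I)(\xi+d_K)} .
\end{equation}
For distinct constants $\lambda_I$, Uhlenbeck's functions $q_I^2+\sum_{K\neq I}J_{IK}^2/(\lambda_I-\lambda_K)$ Poisson commute on the cotangent bundle of the sphere \cite{Moser}. The residues of Eq.~(\ref{Q}) are $e$ times these functions, with $\lambda_I=ed_I$. Thus $\{Q(\xi),Q(\xi')\}=0$, and by continuity this persists when $e=0$ or when some $d_I$ coincide. As $Q(\xi)$ also commutes with $E$, $L_i$, $r$ and $\pi_r$, it commutes with the left side of Eq.~(\ref{shell}).

The radial motion is therefore governed by a function $R$ that is fixed along each geodesic:
\begin{equation}\label{radial}
F^2\dot r^2=R(x),\qquad F\,(F\dot r)\dot{}=rR'(x),\qquad R=(1-h)Q+hW^2 .
\end{equation}
Spherical orbits have $R=R'=0$. We call them stable, marginal or unstable according as $R''<0$, $R''=0$ or $R''>0$. Since $R$ depends continuously on the initial data, any geodesic that starts close to a stable spherical orbit stays close to its radius.

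Now evaluate $q$ and $\pi$ at any one point of the geodesic, and put $\ell=\pi-Ev$. The identity
\[
(\xi+T)^{-1}=(\xi+B)^{-1}+F^{-1}(\xi+B)^{-1}vv^{\rm T}(\xi+B)^{-1}
\]
gives, for all $\xi>0$,
\begin{align}
1/F&=1+v\cdot(\xi+T)^{-1}v,\nonumber\\
w\equiv W/F&=E-v\cdot(\xi+T)^{-1}\ell,\label{three}\\
\kappa\equiv(W^2-Q)/F&=m^2+\ell\cdot(\xi+T)^{-1}\ell .\nonumber
\end{align}
Thus $R/F^2=w^2-G\kappa$, with $G=1/F-H$. Outside the horizon this factorizes as
\begin{equation}\label{Veff}
\frac{R}{F^2}=(E-V_{\rm eff})\big(w+\sqrt{G\kappa}\big),\qquad
V_{\rm eff}(\xi)=v\cdot(\xi+T)^{-1}\ell+\sqrt{G\kappa}.
\end{equation}
If $m=0$ and $\ell=0$, then $R=F^2E^2>0$ and there is no turning point. In all other cases $\kappa>0$, so $w$ cannot vanish where $R\geq0$. Reversing the momentum if necessary, we take $w>0$.

A stable spherical orbit lies at a non-degenerate minimum of $V_{\rm eff}$. Raising $E$ slightly, at fixed $q$, $\ell$ and $m$, turns it into a bound orbit.

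Conversely, let a bound orbit range between $x_1$ and $x_2$. Then $V_{\rm eff}=E$ at both ends and $V_{\rm eff}<E$ somewhere between. If $\mu$ is increased slightly at fixed $a_i$, $q$, $\ell$ and $m$, the interval stays outside the horizon and $V_{\rm eff}$ still has an interior minimum. Take $E$ equal to this minimum, $\pi=\ell+Ev$ and $\pi_r=0$. This gives a spherical orbit with $R''\leq0$. We have shown:
\begin{itemize}
\item[$(*)$] \emph{If there is a bound orbit for mass $\mu$, there is a stable or marginal spherical orbit for every slightly larger mass.}
\end{itemize}

\section{A necessary condition for stability}\label{sec:nec}

The derivatives of $H$ are conveniently expressed through
\begin{equation}
s_k=\frac1{x+y_k^2},\qquad p_j=\sum_{k=1}^ns_k^j-\frac{1-\epsilon/2}{x^j},\qquad
\rho=\frac{p_2+p_1^2}{2p_1},\qquad\sigma=\frac{p_2-p_1^2}{2p_1}.
\end{equation}
Indeed $p_j'=-jp_{j+1}$, $H'=-Hp_1$ and $H''=2Hp_1\rho$. Outside the horizon $p_1=\rho-\sigma>0$. We shall often use
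\begin{equation}\label{rhos}
2p_1(\rho-s_k)=(p_1-s_k)^2+(p_2-s_k^2),
\end{equation}
whose right side does not depend on $s_k$.

Take a spherical orbit at $x$, and rescale its momentum (and with it $m$) so that $w(x)=G(x)$. With $u=\ell+v$, define
\begin{align}
X(\xi)&=w-G=E-1-v\cdot(\xi+T)^{-1}u+H,\nonumber\\
Y(\xi)&=G+\kappa-2w=1+m^2-2E+u\cdot(\xi+T)^{-1}u-H .\label{XY}
\end{align}
Then $R/F^2=X^2-GY$, and the orbit is characterized by $X=Y=Y'=0$ at $x$. Put $M=(x+T)^{-1}$, $U=Mu$ and $\Gamma=Mv$. At $x$ we have
\begin{equation}\label{derivs}
|U|^2=Hp_1,\qquad X'=\Gamma\cdot U-Hp_1,\qquad \tfrac12Y''=U\cdot MU-Hp_1\rho,\qquad
\frac{R''}{F^2}=2X'^2-GY'' ,
\end{equation}
where the first equation is $Y'=0$.

Suppose the orbit is stable or marginal, so that $X'^2\leq GY''/2$. Then $Y''\geq0$. The largest eigenvalue of $M$ is $s_1$, and therefore
\begin{equation}\label{nec1}
\rho\leq s_1\leq1/x .
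\end{equation}
Next choose any $\xi\in(0,x)$, possibly inside the horizon, and put $\tau=x-\xi$. The matrix $\Theta=(\tau^{-1}-M)^{-1}$ is positive definite, and $(\xi+T)^{-1}=M+M\Theta M$. Hence
\begin{equation}
G(x)+\Gamma\cdot\Theta\Gamma=\frac1{F(\xi)}-H(x),\qquad
\tfrac12Y''+U\cdot\Theta^{-1}U=Hp_1\Big(\frac1\tau-\rho\Big).
\end{equation}
Two applications of the Cauchy-Schwarz inequality now give
\begin{align}
(Hp_1)^2=(\Gamma\cdot U-X')^2
&\leq\Big[\sqrt{\Gamma\cdot\Theta\Gamma}\,\sqrt{U\cdot\Theta^{-1}U}+\sqrt G\,\sqrt{Y''/2}\Big]^2\nonumber\\
&\leq\Big[\frac1{F(\xi)}-H(x)\Big]Hp_1\Big(\frac1\tau-\rho\Big).
\end{align}
Since $\rho\tau<1$ by Eq.~(\ref{nec1}), this says that
\begin{equation}\label{Htilde}
\frac1{F(\xi)}\geq\widetilde H(\xi)\equiv H(x)\frac{1-\sigma\tau}{1-\rho\tau}.
\end{equation}
Here $\widetilde H$ is the fractional linear function that agrees with $H$ to second order at $x$. All constants of motion have dropped out. Using $h=FH$, we conclude that \emph{a stable or marginal spherical orbit at $x$ requires}
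\begin{equation}\label{nec2}
h(\xi)\leq\omega(\xi;x,y)\equiv\frac{H(\xi)}{H(x)}\,\frac{1-\rho\tau}{1-\sigma\tau}
\qquad\text{for all }0<\xi<x .
\end{equation}

To exploit this, regard $\omega$ through Eq.~(\ref{Hy}) as a function of independent variables $x\geq\xi$ and $y_k\geq0$. It does not involve $\mu$, it equals $1$ at $x=\xi$, and it is smooth wherever $p_1>0$ and $\sigma\tau<1$. Put
\begin{equation}
Z=4p_1p_3-3p_2^2-p_1^4 .
\end{equation}
Direct differentiation gives
\begin{equation}\label{ric}
\rho'+\rho^2=\sigma'+\sigma^2=-\frac{Z}{4p_1^2},\qquad
\frac{\partial\rho}{\partial s_k}=\frac{s_k-\sigma}{p_1},\qquad
\frac{\partial\sigma}{\partial s_k}=\frac{s_k-\rho}{p_1}.
\end{equation}
Together with $H(\xi)/H(x)=(\xi/x)^{1-\epsilon/2}\prod_k(1-\tau s_k)^{-1}$, these yield
\begin{align}
\frac{\partial\omega}{\partial x}\Big|_{y}&=\frac{H(\xi)}{H(x)}\,\frac{\tau^2Z}{4p_1(1-\sigma\tau)^2},\label{dx}\\
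\frac{\partial\omega}{\partial s_k}\Big|_{x}&=\frac{H(\xi)}{H(x)}\,
\frac{\tau^3(s_k-\rho)(s_k-\sigma)}{(1-\tau s_k)(1-\sigma\tau)^2}.\label{ds}
\end{align}
The quantity $Z/2p_1^2$ is the Schwarzian derivative of $H$. Eq.~(\ref{dx}) expresses the known fact that osculating fractional linear functions are nested as long as the Schwarzian keeps its sign \cite{GTT}.

\section{Orbits in odd $D$}\label{sec:odd}

For odd $D$ we have $s_1=1/x$, so $p_j=\sum_{k\geq2}s_k^j$ is a sum of positive terms. For every $x>0$ it follows that $p_1>0$ and $\sigma<p_2/2p_1\leq1/2x$, and so $\omega$ is smooth. Expanding the powers gives $p_1^4\geq p_4+4(p_1p_3-p_4)$ and $p_2^2\geq p_4$. Hence $Z\leq0$, and Eq.~(\ref{dx}) gives $\omega\leq1$.

By Eq.~(\ref{nec2}), a stable or marginal spherical orbit would then force $h\leq1$ on all of $(0,x_+)$. This is false for a non-extremal black hole, so all its spherical orbits are unstable. Any black hole, extremal or not, is non-extremal once its mass is increased. By $(*)$ there is therefore no bound orbit, and consequently no stable spherical orbit. This proves (A) for odd $D$.

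\section{Orbits in even $D$}\label{sec:even}

For even $D$, Eqs.~(\ref{rhos}) and (\ref{nec1}) require $p_2\leq s_1^2$, and hence $s_2^2\leq1/2x^2$. Every stable or marginal spherical orbit therefore obeys
\begin{equation}\label{rmax}
r^2\leq(1+\sqrt2)\,y_2^2\leq(1+\sqrt2)\,a_2^2 .
\end{equation}
If $a_2=0$ there is no such orbit for any mass, and $(*)$ completes the proof of (A). From now on $a_2>0$.

We first collect some properties of configurations with $y_1=0$, for which $p_j=\frac12x^{-j}+\sum_{k\geq2}s_k^j$. As before $\sigma<1/2x$, so $\omega$ is smooth. Put
\[
\nu=x\sum_{k\geq2}s_k,\qquad \nu_2=x^2\sum_{k\geq2}s_k^2\leq\nu^2 .
\]
Then
\begin{equation}\label{facts}
\rho>s_k\ \ (k\geq2),\qquad 2x^2p_1\sigma\leq\tfrac14-\nu,\qquad
x^4Z\geq1+2\nu-3\big(\tfrac12+\nu_2\big)^2-\big(\tfrac12+\nu\big)^4 ,
\end{equation}
where we used Eq.~(\ref{rhos}) in the first inequality and $x^3p_3\geq\frac12$ in the last. With $\nu_2$ replaced by $\nu^2$, the last bound is concave in $\nu$ and equals $3/16$ and $15/64$ at $\nu=0$ and $1/4$. With $\nu_2$ replaced by $1/16$, it is concave and equals $15/64$ and $13/256$ at $\nu=1/4$ and $1/2$. Thus
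\begin{equation}\label{Zpos}
Z>0\quad\text{if }\nu\leq\tfrac14,\quad\text{or if }\nu\leq\tfrac12\text{ and }\nu_2\leq\tfrac1{16}.
\end{equation}

The decisive configuration is the plane of the smallest rotation, $\mu_1=1$. There
\begin{equation}\label{plane}
y=(0,a_2,\dots,a_n),\qquad F=\frac{x}{x+a_1^2},\qquad H=\mu\eta,\qquad
\eta=\frac{1}{\sqrt x\,\prod_{k\geq2}(x+a_k^2)} .
\end{equation}
In this plane $x^4Z\to3/16$ as $x\to0$, and $x^4Z\to(n-\frac12)^2-(n-\frac12)^4<0$ as $x\to\infty$. At any zero of $Z$, with $\lambda=p_2/p_1$,
\begin{equation}
Z'=-12p_1(p_4-2\lambda p_3+\lambda^2p_2)
=-12p_1\Big[\frac{(x^{-1}-\lambda)^2}{2x^2}+\sum_{k\geq2}s_k^2(s_k-\lambda)^2\Big]<0 .
\end{equation}
So $Z$ changes sign exactly once, from positive to negative. It does so at the unique positive root $x_*$ of
\begin{equation}\label{xstar}
4p_1p_3=3p_2^2+p_1^4,\qquad p_j=\frac1{2x^j}+\sum_{k\geq2}\frac1{(x+a_k^2)^j}.
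\end{equation}

We shall need the inequality
\begin{equation}\label{hdec}
h'(x)<0\quad\text{for }x\geq x_* .
\end{equation}
For $a_1=0$ it is immediate from Eq.~(\ref{logh}). For $a_1>0$, the maximum of $h$ occurs where $x/(x+a_1^2)=\frac12-\nu$. At that point $xs_k\leq\frac12-\nu$ for $k\geq2$, and so $\nu_2\leq\nu(\frac12-\nu)\leq\frac1{16}$. By Eq.~(\ref{Zpos}) the maximum lies below $x_*$, as claimed.

Now define three constants, which depend only on $a_2,\dots,a_n$:
\begin{equation}\label{consts}
\gamma=\frac1\rho-x,\qquad b=\frac{\eta p_1}{\rho^2},\qquad c=-\frac{\eta\sigma}{\rho},
\qquad\text{evaluated at }x=x_* .
\end{equation}
The function $1/\rho-x$ tends to zero as $x\to0$, and by Eq.~(\ref{ric}) its derivative is $Z/4p_1^2\rho^2$. Hence $\rho x<1$ on $(0,x_*]$, and $\gamma>0$. Eq.~(\ref{Zpos}) gives $\nu(x_*)>1/4$, so $\sigma<0$ by Eq.~(\ref{facts}), and $c>0$. The function $\widetilde H$ based at $x_*$ is $\mu[b/(\xi+\gamma)-c]$. It is positive at $\xi=x_*$, so $b>c(x_*+\gamma)$.

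The critical mass is defined by
\begin{equation}\label{mucdef}
\sqrt{\mu_cb}=a_1+\sqrt{\gamma(1+\mu_cc)} .
\end{equation}
After division by $\sqrt{\mu_c}$ the right side decreases strictly from $\infty$ to $\sqrt{c\gamma}<\sqrt b$. There is thus exactly one solution, namely
\begin{equation}\label{muc}
\boxed{\;\mu_c=\left[\frac{a_1\sqrt b+\sqrt{\gamma\,(b-c\gamma+ca_1^2)}}{b-c\gamma}\right]^2 .\;}
\end{equation}

To see its meaning, let $\omega_*(\xi)$ be the value of $\omega$ at $x=x_*$ in the plane (\ref{plane}). By Eq.~(\ref{dx}), $\omega_*>1$ on $(0,x_*)$. On this interval $h/\omega_*$ coincides with
\begin{equation}
\tilde h(\xi)=\frac{\mu\xi}{\xi+a_1^2}\Big[\frac b{\xi+\gamma}-c\Big].
\end{equation}
We have
\[
\frac{(\xi+\gamma)(\xi+a_1^2)}{\xi}\,(1-\tilde h)=(1+\mu c)(\xi+\gamma)+\frac{a_1^2\gamma}{\xi}+a_1^2-\mu b ,
\]
and the infimum of the right side over $\xi>0$ is $[a_1+\sqrt{\gamma(1+\mu c)}\,]^2-\mu b$. Thus $\sup\tilde h=1$ at $\mu=\mu_c$. Since $\tilde h$ is proportional to $\mu$,
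\begin{equation}\label{sup}
\sup_{\xi>0}\tilde h=\mu/\mu_c .
\end{equation}

This supremum is unchanged if $\xi$ is restricted to $(0,x_*)$. For $a_1=0$ the reason is that $\tilde h$ decreases. For $a_1>0$, $\tilde h$ is positive precisely between its zeros $0$ and $b/c-\gamma>x_*$. As a ratio of quadratics it takes no value more than twice, so it rises to a single maximum there and then falls. Because $\tilde h'(x_*)=h'(x_*)<0$, the maximum lies below $x_*$. At that maximum $\tilde h=h/\omega_*<h$, which gives
\begin{equation}\label{gap}
\mu_c>\mu_{\rm ext}.
\end{equation}
For $a_1=0$ this holds as well, since then $\mu_{\rm ext}=0$.

We can now show that all spherical orbits are unstable when $\mu>\mu_c$. Choose $\xi<x_*$ with $\tilde h(\xi)>1$. Then
\begin{equation}\label{contra}
h(\xi)>\omega_*(\xi)>1 ,
\end{equation}
and in particular $\xi<x_+$. Suppose that a stable or marginal spherical orbit passes through $(x,y)$. Keeping $\xi$ fixed, we move $(x,y)$ to $(x_*;0,a_2,\dots,a_n)$ in three steps, none of which decreases $\omega$. The intermediate values need not describe orbits.

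First, raise $s_1$ to $1/x$ at fixed $x$. Initially $\rho\leq s_1$ by Eq.~(\ref{nec1}). This persists, because $p_1$ increases and the right side of Eq.~(\ref{rhos}) stays constant. Thus $\sigma<\rho\leq s_1<1/\tau$ throughout, and by Eq.~(\ref{ds}) $\omega$ does not decrease. We now have $y_1=0$.

Second, if $\nu<1/4$, increase $x$ until $\nu=1/4$. By Eqs.~(\ref{dx}) and (\ref{Zpos}) this increases $\omega$. Then increase each $y_k$, $k\geq2$, to $a_k$. Do this at fixed $x$ while $\nu>1/4$, and once $\nu$ reaches $1/4$, let $x$ grow so as to keep $\nu=1/4$. Along this path Eq.~(\ref{facts}) gives $\sigma\leq0<s_k<\rho$, so $\omega$ increases with $y_k$ by Eq.~(\ref{ds}). The variable $x$ grows only where $\nu=1/4$, and there $\partial\omega/\partial x>0$.

Third, move $x$ to $x_*$. By Eq.~(\ref{dx}) and the single sign change of $Z$, this maximizes $\omega$ over $x\geq\xi$.

Eq.~(\ref{nec2}) therefore gives $h(\xi)\leq\omega(\xi;x,y)\leq\omega_*(\xi)$, contradicting Eq.~(\ref{contra}). So \emph{for $\mu>\mu_c$ every spherical orbit is unstable, and by $(*)$ there is no bound orbit for $\mu\geq\mu_c$.}

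\section{Stable circular and photon orbits}\label{sec:circ}

The plane (\ref{plane}) is totally geodesic, being the fixed set of the isometry that reverses all other components of $q$. For motion within it, $v$, $\ell$ and $u$ point along the circle, and $T$ annihilates this direction. We may treat them as numbers, with $v=a_1$ and $\ell=L_1-a_1E=u-a_1$. The conditions $X=Y=Y'=0$ give the circular orbits
\begin{equation}\label{circ}
u^2=x^2Hp_1,\qquad E=G+\frac{a_1(u-a_1)}x,\qquad m^2=G-\frac{(u-a_1)^2}x,\qquad G=1+\frac{a_1^2}x-H .
\end{equation}
We take the prograde branch $u>0$. Eq.~(\ref{derivs}) gives $X'=u(a_1-u)/x^2$ and $Y''/2=u^2(1-\rho x)/x^3$. Radial stability is therefore equivalent to
\begin{equation}\label{S}
S(x)\equiv(1-\rho x)\,xG-(u-a_1)^2>0 .
\end{equation}
This implies $m^2>\rho xG>0$, so such an orbit is automatically timelike.

Note that $x^2G'=u^2-a_1^2$, that $G'(x_+)\geq0$, and that $(u^2)'=2xHp_1(1-\rho x)$. It follows that
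\begin{equation}\label{ua}
u>a_1\ \text{ at }x>x_+\quad\text{whenever }\rho x<1\text{ throughout }(0,x] .
\end{equation}

Let $\mu<\mu_c$. By Eq.~(\ref{sup}), $h(x_*)=\tilde h(x_*)<1$, and Eq.~(\ref{hdec}) then places $x_*$ outside the horizon. Put $\theta=x_*/(x_*+\gamma)$. At $x_*$ we have $\rho x=\theta$, $u=\theta\sqrt{\mu b}$ and $xG=(1+\mu c)x_*+a_1^2-\mu b\theta$. Substitution gives
\begin{equation}
S(x_*)=\theta\Big[\gamma(1+\mu c)-\big(\sqrt{\mu b}-a_1\big)^2\Big].
\end{equation}
By Eq.~(\ref{ua}), $\sqrt{\mu b}>u>a_1$. Since $\mu<\mu_c$, we also have $\sqrt{\mu b}-a_1<\sqrt{\gamma(1+\mu c)}$. Hence $S(x_*)>0$. The circular orbit at $x_*$ is radially stable, and bound orbits exist.

It remains to find a circular orbit that also stays near its plane when perturbed. Expand Eq.~(\ref{Q}) in the components $q_I,\pi_I$ transverse to the plane:
\begin{equation}\label{trans}
e-\frac{L_1^2}{\xi+a_1^2}-\frac{\xi+a_1^2}{\xi}\,Q(\xi)
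=\sum_{I\ {\rm transverse}}\frac{\pi_I^2+(L_1^2-a_1^2e+d_Ie)\,q_I^2}{\xi+d_I}+\text{fourth order terms}.
\end{equation}
The left side is conserved, so the orbit is transversally stable if this quadratic form is positive definite. From Eq.~(\ref{circ}), using $H'=-u^2/x^2$ and $(u/x)'=-\rho u/x$, one finds
\begin{equation}\label{ids}
L_1^2-a_1^2e=u^2G+H(u-a_1)^2,\qquad e=(1-E)^2+H\big(\nu-\tfrac12\big),\qquad
\Big(\frac{m^2}{E^2}\Big)'=-\frac{2u^2S}{x^3E^3}.
\end{equation}
The first expression is positive, so it suffices to have $e>0$.

Let $x_o$ be the supremum of the values $x>x_+$ with $S>0$. It is finite by Eq.~(\ref{rmax}). If $\nu(x_o)>1/2$, then $e(x_o)>0$ at once. Otherwise let $x_1\geq x_o$ be the point at which the increasing function $\nu$ equals $1/2$. For $\nu\leq1/2$, Eq.~(\ref{rhos}) gives
\[
2xp_1(\rho x-1)=\big(\nu-\tfrac12\big)^2+\nu_2-\tfrac12\leq-\tfrac14 .
\]
By Eqs.~(\ref{circ}) and (\ref{ua}), $E>0$ from $x_o$ to slightly beyond $x_1$. On this interval $S\leq0$, so $m^2/E^2$ is non-decreasing. It is less than $1$ just beyond $x_1$, and so again $e(x_o)>0$. There are thus radii just below $x_o$ with both $S>0$ and $e>0$. This completes the proof of (B).

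We turn to photons. Take $a_1=0<a_2$, and a point with $\mu_2=\sin\vartheta$ and $z=\cos\vartheta$. There $y=(0,a_2\cos\vartheta,a_3,\dots,a_n)$. Choose $u$ in the first plane, which is orthogonal to $v$ and annihilated by $T$. Eqs.~(\ref{XY}) and (\ref{derivs}) give a spherical orbit with
\begin{equation}
|u|^2=x^2Hp_1,\qquad E=1-H,\qquad m^2=1-H(1+xp_1),
\end{equation}
which is stable if
\begin{equation}\label{nullstab}
xHp_1<(1-\rho x)\,G .
\end{equation}
For small $x$, fix the angle and the mass by
\begin{equation}
a_2^2\cos^2\vartheta=3x,\qquad \mu=\frac{4x^{3/2}\prod_{k\geq3}(x+a_k^2)}{1+xp_1}.
\end{equation}
Then $m=0$, and both $H$ and $xHp_1$ are less than $1$. As $x\to0$ we have $xp_1\to3/4$, $\rho x\to3/4$ and $G=(x+a_2^2)/4x-H\to\infty$, while $\mu\to0$ continuously. So Eq.~(\ref{nullstab}) is met for every sufficiently small $\mu$. The orbit lies outside the horizon, because $G>0$ and $h$ is decreasing.

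The horizon and the non-degenerate minimum of $V_{\rm eff}$ with $m=0$ both survive small changes of $\mu$ and of all the $a_i$. This proves (C). Together with (B) it establishes the conjecture of Ref.~\cite{Igata}, which was motivated there by the black brane limit of Ref.~\cite{EM}.

\section{Orbits in $D=6$}\label{sec:six}

In six dimensions everything can be written in radicals. In units with $a_2=1$,
\begin{equation}
xp_1=\frac{1+3x}{2(1+x)},\qquad \rho x=\frac{3+10x+15x^2}{4(1+x)(1+3x)},\qquad
Z=\frac{3(1+10x-15x^2)}{16x^4(1+x)^2}.
\end{equation}
Thus $x_*=(5+2\sqrt{10})/15$, where $\rho x=5/6$ and $xp_1=(8+\sqrt{10})/12$. The constants are $\gamma=x_*/5$, $b=3(8+\sqrt{10})\eta x_*/25$ and $c=(\sqrt{10}-2)\eta/10$. With $a_2$ restored, Eq.~(\ref{muc}) becomes
\begin{equation}\label{six}
\mu_c=\frac{4a_2}{15\sqrt{2\sqrt{10}-5}}
\left[\sqrt{\frac{26\sqrt{10}-62}{3}}\;a_1+\sqrt{a_2^2+\frac{13-4\sqrt{10}}{3}\,a_1^2}\,\right]^2 .
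\end{equation}

For $a_1=0$ the condition $\mu<\mu_c$ reads $a_2^3>\frac{15}4\sqrt{2\sqrt{10}-5}\,\mu$. This is exactly the value Igata found on the axis \cite{Igata}, now shown to be the threshold for all geodesics.

For equal rotations $a_1=a_2=a$ there is no ultraspinning regime. Stable circular orbits nevertheless exist, precisely when
\begin{equation}
\frac{16\sqrt3}{9}\approx3.079\;\leq\;\frac{\mu}{a^3}\;<\;\frac{\mu_c}{a^3}\approx3.092 ,
\end{equation}
the lower limit being the extremal mass.

\section{Myers-Perry or pure Lovelock}\label{sec:PL}

Eqs.~(\ref{circ}) and (\ref{S}) use only the metric in the orbital plane. They hold for any decreasing $H$, with $p_1=-H'/H$ and $\rho=-H''/2H'$. The equatorial potential of the pure Lovelock rotating metric studied in Ref.~\cite{DS}, which is not an exact vacuum solution, corresponds to $H=\mu r^{-\alpha}$ with $\alpha=(D-2N-1)/N$. The stability condition becomes
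\begin{equation}
(2-\alpha)\big(r^2+a^2-\mu r^{2-\alpha}\big)>4\Big(\sqrt{\alpha\mu r^{2-\alpha}/2}\mp a\Big)^2 ,
\end{equation}
with the upper sign for prograde orbits. For $\alpha=1$ this is the familiar Kerr condition \cite{BPT}. It fails everywhere outside the horizon for $\alpha\geq2$, and holds at all large $r$ for $0<\alpha<2$. We thus recover the window $2N+2\leq D\leq4N$ of Ref.~\cite{DS}.

Within that window, stable circular orbits extend to infinity for every rotation. Around an MP black hole with $D\geq5$, by contrast, (A) and Eq.~(\ref{rmax}) exclude them beyond $r=(1+\sqrt2)^{1/2}a_2$.

\section{Discussion and Conclusion}\label{sec:end}

We have found that an MP black hole in $D\geq5$ has bound orbits if and only if $D$ is even, at most one rotation parameter vanishes, and $\mu<\mu_c$. The conclusion drawn in Ref.~\cite{DS} from equatorial motion therefore holds for all geodesics and all rotations in odd dimensions, and fails in every even dimension. With a single rotation, $D=6$ is the only higher dimension with bound orbits. The equatorial analysis misses them because it probes the plane of the largest rotation, whereas stability sets in first in the plane of the smallest.

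Stable orbits do not need an ultraspinning black hole. By Eq.~(\ref{gap}) they accompany every extremal or sufficiently near-extremal black hole in even dimensions, whatever the ratios of its rotations. They do need rapid rotation, since Eq.~(\ref{rmax}) requires $r_+<(1+\sqrt2)^{1/2}a_2$. A slowly rotating black hole in higher dimensional Einstein gravity thus has no stable geodesic disk in any orientation. This part of the argument on black hole formation in Refs.~\cite{DS,DS2} is now established for all orbits. The distinction from pure Lovelock gravity that survives is the existence of stable orbits at arbitrarily large radius, or at arbitrarily small rotation.

Two questions are left open. We have proved that bound photon orbits exist, but have not found the largest mass at which they occur. Our results also concern test particles only, and do not decide whether the black holes with $\mu<\mu_c$ are themselves dynamically stable.

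\begin{thebibliography}{99}
\bibitem{Tangherlini} F.~R. Tangherlini, Nuovo Cim. {\bf 27}, 636 (1963).
\bibitem{DGJ} N. Dadhich, S.~G. Ghosh and S. Jhingan, Phys. Rev. D {\bf 88}, 124040 (2013).
\bibitem{DS} N. Dadhich and S. Shaymatov, Phys. Dark Univ. {\bf 35}, 100986 (2022), arXiv:2104.00427.
\bibitem{FS} V.~P. Frolov and D. Stojkovi\'c, Phys. Rev. D {\bf 68}, 064011 (2003).
\bibitem{Cardoso} V. Cardoso, A.~S. Miranda, E. Berti, H. Witek and V.~T. Zanchin, Phys. Rev. D {\bf 79}, 064016 (2009).
\bibitem{Diemer} V. Diemer, J. Kunz, C. L\"ammerzahl and S. Reimers, Phys. Rev. D {\bf 89}, 124026 (2014).
\bibitem{Novo} J.~P.~A. Novo, \emph{Darkness cannot bind them: a no-bound theorem for $d=5$ Myers-Perry null \& timelike geodesics}, arXiv:2411.02511.
\bibitem{Peters} P.-B. Peters, \emph{Price's law for scalar waves on 1+4 dimensional subextremal Myers-Perry spacetimes}, arXiv:2610.33812.
\bibitem{Igata} T. Igata, \emph{Stable bound orbits in six-dimensional Myers-Perry black holes}, Phys. Rev. D {\bf 92}, 024002 (2015), arXiv:1411.6102.
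\bibitem{MP} R.~C. Myers and M.~J. Perry, Annals Phys. {\bf 172}, 304 (1986).
\bibitem{CLP} W. Chen, H. L\"u and C.~N. Pope, Class. Quantum Grav. {\bf 23}, 5323 (2006).
\bibitem{Page} D.~N. Page, D. Kubiz\v n\'ak, M. Vasudevan and P. Krtou\v s, Phys. Rev. Lett. {\bf 98}, 061102 (2007).
\bibitem{FKK} V.~P. Frolov, P. Krtou\v s and D. Kubiz\v n\'ak, JHEP {\bf 02}, 005 (2007).
\bibitem{Moser} J. Moser, \emph{Geometry of quadrics and spectral theory}, in The Chern Symposium 1979 (Springer, New York, 1980), p.~147.
\bibitem{GTT} \'E. Ghys, S. Tabachnikov and V. Timorin, Math. Intelligencer {\bf 35}, 61 (2013).
\bibitem{EM} R. Emparan and R.~C. Myers, JHEP {\bf 09}, 025 (2003).
\bibitem{BPT} J.~M. Bardeen, W.~H. Press and S.~A. Teukolsky, Astrophys. J. {\bf 178}, 347 (1972).
\bibitem{DS2} N. Dadhich and S. Shaymatov, Int. J. Mod. Phys. D {\bf 31}, 2150120 (2022), arXiv:2009.10528.
\end{thebibliography}

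\end{document}
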